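# A short proof of the saturation theorem for abelian groups of rank at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacBrough proved that every saturated transfer system on a finite abelian group $G$ comes from a linear isometries operad if $G$ is cyclic of order prime to $6$, or if $G$ has rank two and each Sylow subgroup, of order $p^n$, has $p\ge f(n)$. His $f(n)$ is a tower of height about $n$. We give a short elementary proof of both statements. The proof also gives $f(n)=O(n\log n)$, which answers a question of MacBrough.

## 1. Introduction

Throughout, $G$ is a finite abelian group, written additively. Its *rank* is its least number of generators.

A *transfer system* on $G$ is a partial order $\to$ on the subgroups of $G$, refining inclusion, such that $K\to H$ and $L\le H$ imply $K\cap L\to L$. It is *saturated* if $K\to H$ and $K\le L\le H$ imply $L\to H$. Transfer systems classify $N_\infty$-operads up to weak equivalence.

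Call a transfer system *realizable* if it belongs to the linear isometries operad $\mathcal L(U)$ of some $G$-universe $U$. Realizable systems are saturated [BH, R]. Rubin conjectured the converse for cyclic groups whose order has only large prime factors.

### Previous results

Rubin [R] proved the converse for cyclic groups of order $p^n$, and of order $pq$ with $p,q\ge5$. For such primes, Hafeez, Marcus, Ormsby and Osorno [HMOO] treated order $pq^n$, and Bannwart [B] treated order $p^mq^n$. MacBrough [M, Theorems 3.5 and 3.14, with Corollary 3.2 and Lemma 3.3] proved the converse for:

* all cyclic groups of order prime to $6$;
* all groups of rank two in which each Sylow subgroup, of order $p^n$, satisfies $p\ge f(n)$, for a function $f$ of tower type.

He also showed that it fails in rank at least three, and he asked whether the bound $f$ can be made elementary recursive.

The cyclic case was revisited by Cheng, Guo and Mouli [CGM] and by Bell, Feeney and Harr [BFH]; the latter give a number-theoretic proof. I know these two reports only from their opening pages, so the explicit cyclic formula in §3 may overlap with them. For rank two I know of no proof or bound other than MacBrough's. Aitken [A] also refers to [M] for this case.

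### What is new

We give one short proof of both of MacBrough's existence theorems, in the following stronger form. Logarithms are natural.

**Theorem 1.** *Suppose that each nontrivial Sylow subgroup $P$ of $G$, of order $p^n$, satisfies one of the following:*

1. *$P$ is cyclic and $p\ge5$;*
2. *$P$ has rank at most two and $p>30000\,n\log p$.*

*Then every saturated transfer system on $G$ is realizable.*

The inequality in case 2 holds whenever
$$p\ \ge\ f(n):=10^6\,n\log(n+1).$$
Indeed, $\log f(n)\le22\log(n+1)$ and $x/\log x$ increases for $x\ge3$, so $p/\log p\ge10^6n/22$. The constants are not optimized, and we do not decide whether $f$ can be taken constant.

There are two simplifications.

* In [M] the universe is the limit of an iteration on diagrams, controlled by sub-inductors, tight pairs and their tensor products. Here it is written down in one step (Lemma 2).
* In [M] the rank two case uses a coupon collector estimate for partitions, the Hajnal–Szemerédi theorem, Chernoff bounds and a recursion on densities. Here it uses one count of subgroups (Lemma 4) and one greedy choice (Proposition 5).

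Several ideas are MacBrough's: the use of cofibrant subgroups, two kinds of distinguished characters for combining the primes, and choosing these characters at random from small subgroups upwards. Our markings are a variant of his weak generating schemes. The exponential potential in §4 follows the method of Erdős and Selfridge [ES].

The proof of Theorem 1 uses no result of [M]. Beyond textbook algebra, its only input is the Blumberg–Hill description of $\mathcal L(U)$, recalled next.

## 2. Constructing a universe by deleting characters

Write $\widehat H=\operatorname{Hom}(H,\mathbb Q/\mathbb Z)$. If $K\le H$, each character of $K$ has exactly $[H:K]$ extensions to $H$. For $S\subseteq\widehat G$, let $S|_H$ be the set of restrictions to $H$ of members of $S$.

By [BH, Theorem 4.18], a pair $K\le H$ lies in the transfer system of $\mathcal L(U)$ if and only if $\operatorname{Ind}_K^H\operatorname{Res}^G_KU$ embeds $H$-equivariantly in $\operatorname{Res}^G_HU$.

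Universes correspond to sets $S\subseteq\widehat G$ with $0\in S=-S$. Here $S$ is the set of characters occurring in $U\otimes\mathbb C$, each with countably infinite multiplicity. By Frobenius reciprocity, the transfer system of this universe is given, for $K\le H$, by
$$K\to_SH\iff\text{every }\chi\in\widehat H\text{ with }\chi|_K\in S|_K\text{ lies in }S|_H.\tag{1}$$

Fix a saturated transfer system $\to$. Call a subgroup $C$ *cofibrant* if no proper subgroup $K<C$ has $K\to C$. Then, for $K\le H$,
$$K\to H\iff\text{every cofibrant subgroup of }H\text{ lies in }K.\tag{2}$$
Indeed, if $K\to H$ and $C\le H$ is cofibrant, then $K\cap C\to C$ forces $C\le K$. Conversely, take $C$ minimal with $C\to H$. It is cofibrant by transitivity. So $C\le K$, and saturation gives $K\to H$.

**Lemma 2.** *For each cofibrant $C$, let $B(C)\subseteq\widehat C\setminus\{0\}$ be closed under negation. Call a character $\chi$ of a subgroup $K$* allowed *if $\chi|_C\notin B(C)$ for every cofibrant $C\le K$. Suppose that:*

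* **(a)** *every character of any subgroup $K$ has an extension $\psi\in\widehat G$ with $\psi|_C\notin B(C)$ for all cofibrant $C\not\le K$;*
* **(b)** *whenever $C$ is cofibrant and $K<C$, some member of $B(C)$ has an allowed restriction to $K$.*

*Then the set $S$ of allowed characters of $G$ realizes $\to$.*

*Proof.* Clearly $0\in S=-S$. Restrictions of allowed characters are allowed, and by (a) every allowed character extends to a member of $S$. So $S|_K$ is exactly the set of allowed characters of $K$.

Suppose $K\to H$. By (2), $K$ and $H$ have the same cofibrant subgroups. So a character of $H$ is allowed if its restriction to $K$ is, and (1) gives $K\to_SH$.

Suppose $K\le H$ but $K\not\to H$. By (2) there is a cofibrant $C\le H$ with $K\cap C<C$. By (b), choose $\chi\in B(C)$ with $\chi|_{K\cap C}$ allowed. Extend $\chi$ from $C$ to $\psi\in\widehat G$ as in (a). Then $\psi|_H$ is not allowed. But $\psi|_K$ is allowed, since a cofibrant subgroup of $K$ either lies in $K\cap C$ or is not contained in $C$. Hence $K\not\to_SH$. ∎

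## 3. Markings and the cyclic case

Let $P$ be an abelian $p$-group with $p$ odd. Suppose that some characters of subgroups of $P$ have been designated as *marks*. For $K\le H\le P$, call an extension $\psi\in\widehat H$ of $\chi\in\widehat K$ *clean* if $\psi|_L$ is not a mark for any $L\le H$ with $L\not\le K$.

**Definition.** A *marking* of $P$ consists of four distinct nonzero marks on each subgroup $L\ne0$, namely a *red* pair $\pm\tau_L$ and a *blue* pair $\pm\alpha_L$, such that:

* **(M1)** the restriction of a mark to a proper subgroup is never a mark;
* **(M2)** for all $K\le H\le P$, every character of $K$ has a clean extension to $H$.

A clean extension of a clean extension is clean. So, for any set of marks, it suffices to check (M2) when $[H:K]=p$.

**Proposition 3.** *If every nontrivial Sylow subgroup of $G$ has a marking, then every saturated transfer system on $G$ is realizable.*

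*Proof.* Each $H\le G$ is the direct sum of its Sylow subgroups $H_p$, and a character $\chi$ of $H$ is an arbitrary tuple of characters $\chi_p$ of the $H_p$. Put
$$B(C)=\{\chi\in\widehat C:\ \chi_p\text{ is a mark for every }p\text{ dividing }|C|,\text{ and some }\chi_p\text{ is red}\}.$$
This set is closed under negation and omits $0$. We check the hypotheses of Lemma 2.

(a) Given $\chi\in\widehat K$, extend each $\chi_p$ cleanly to a character $\psi_p$ of $G_p$. If $C\not\le K$, then $C_p\not\le K_p$ for some $p$. For this $p$, the character $\psi|_{C_p}$ is not a mark. So $\psi|_C\notin B(C)$.

(b) Given $K<C$, choose $p$ with $K_p<C_p$. Take $\chi\in B(C)$ that is red at $p$ and blue at every other prime dividing $|C|$. By (M1), the only red restriction of $\chi$ is the one to $C_p$. Since $C_p\not\le K$, the character $\chi|_K$ has no red restriction, so it is allowed. ∎

**Cyclic $p$-groups with $p\ge5$ have markings.** Each subgroup $L\ne0$ has $p-1\ge4$ nonzero characters that vanish on its unique maximal subgroup $pL$. Mark two opposite pairs of them.

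Their restrictions to proper subgroups are zero, so (M1) holds. If $[H:K]=p$, the only subgroup of $H$ not contained in $K$ is $H$ itself. A character of $K$ has $p\ge5$ extensions to $H$, and at most four are marks. So (M2) holds.

This already proves Theorem 1 for cyclic groups, and with it Rubin's conjecture.

The resulting universe is explicit. For $G$ cyclic of order $N$, identify $\widehat G$ with $\mathbb Z/N$, so that restriction to the subgroup of order $d$ is reduction mod $d$. For each cofibrant subgroup, of order $d=\prod_{p\mid d}p^{k_p}$, delete the residues $x$ such that
$$x\equiv\varepsilon_p\,p^{k_p-1}\pmod{p^{k_p}}\quad\text{for all }p\mid d,$$
where every $\varepsilon_p\in\{\pm1,\pm2\}$ and some $\varepsilon_p=\pm1$. The remaining residues form $S$.

## 4. Markings in rank two

Let $e(L)$ be the exponent of $L$, that is, the largest order of an element of $L$.

**Lemma 4.** *Let $H$ be an abelian $p$-group of rank at most two, and let $K$ be a subgroup of index $p$. Then*
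$$\sum_{L\le H,\ L\not\le K}\frac1{e(L)}\ \le\ (1-1/p)^{-3}.$$

*Proof.* Write $H\cong\mathbb Z/p^m\oplus\mathbb Z/p^r$ with $m\ge r\ge0$. Elements of order less than $p^r$ lie in $pH\le K$. So each $L$ in the sum has $e(L)=p^a$ and $|L|=p^{a+b}$, with $a\ge\max(r,1)$ and $b\ge0$.

Fix $a$ and $b$. The corresponding subgroups $L$ lie in $A=\{x\in H:p^ax=0\}$, and $|A|\le p^{a+r}$. Each such $L$ has at least $(1-1/p)p^{a+b}$ elements of order $p^a$, because its other elements form a proper subgroup.

An element $x$ of order $p^a$ has maximal order in $A$, so it generates a direct summand. Hence $A/\langle x\rangle$ is cyclic, and $x$ lies in at most one subgroup of $A$ of order $p^{a+b}$.

There are therefore at most $p^{r-b}/(1-1/p)$ such subgroups $L$. The sum is thus at most
$$\frac1{1-1/p}\sum_{a\ge r}\sum_{b\ge0}p^{r-a-b}=(1-1/p)^{-3}.\qquad∎$$

**Proposition 5.** *Let $P$ be an abelian group of rank at most two and order $p^n>1$. If $p>30000\,n\log p$, then $P$ has a marking.*

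*Proof.* Note that $p>10^4$. We treat the nonzero subgroups one at a time, in order of nondecreasing size, and give each its four marks.

A *task* is a triple $t=(K,H,\chi)$ with $K<H\le P$, $[H:K]=p$ and $\chi\in\widehat K$. Every subgroup is generated by two elements, so there are at most $p^{2n}\cdot p^{2n}\cdot p^n=p^{5n}$ tasks. Say that $L$ *affects* $t$ if $L\le H$ and $L\not\le K$.

At any stage, let $u_t$ be the number of extensions of $\chi$ to $H$ that are clean for the marks chosen so far. Put
$$\theta_t=\frac1{12}\prod_{\substack{L\text{ affects }t\\ L\text{ not yet treated}}}\Bigl(1-\frac6{e(L)}\Bigr),\qquad\Phi=\sum_t\exp(-\theta_tu_t).$$
We will keep $\Phi<1$. This forces every $u_t\ge1$, so (M2) will hold at every stage.

*The start.* Initially $u_t=p$. We have $\log(1-x)\ge-1.001x$ for $0\le x\le6/p$, and the sum in Lemma 4 is at most $1.001$. So $\theta_t\ge\frac1{12}\exp(-6.1)>\frac1{6000}$. By hypothesis,
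$$\Phi\le p^{5n}\exp(-p/6000)<1.$$

*There are many candidates for the next marks.* Suppose $\Phi<1$, and let $L$ be the next subgroup. Call a character of $L$ *available* if it is nonzero and none of its restrictions is a mark.

Choose a cyclic subgroup $Z\le L$ of order $e(L)$. Its subgroup of order $p^j$ carries at most four marks, each with $e(L)/p^j$ extensions to $Z$. So the number of characters of $Z$ that are zero or restrict to a mark is at most
$$1+\frac{4e(L)}{p-1}\le\frac{e(L)}5.$$
By (M2), every other character of $Z$ has a clean extension to $L$, and that extension is available. So $L$ has at least $\frac45e(L)$ available characters.

Since $p$ is odd, the available characters fall into opposite pairs. Mark two distinct pairs, chosen uniformly at random, one red and one blue. Any given character of $L$ is then marked with probability at most $5/e(L)$.

*The potential does not increase on average.* If $L$ does not affect a task, its term in $\Phi$ is unchanged. Suppose $L$ affects $t=(K,H,\chi)$. Let $u$ be the old value of $u_t$, and let $u-d$ be the new value.

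A clean extension $\psi$ is lost exactly when $\psi|_L$ becomes a mark. Since $K+L=H$, distinct extensions of $\chi$ have distinct restrictions to $L$. Therefore
$$0\le d\le4,\qquad\mathbb E\,d\le\frac{5u}{e(L)}.$$

Let $\theta\le\frac1{12}$ be the new value of $\theta_t$, so that the old value is $\theta(1-6/e(L))$. Then $0\le\theta d\le\frac13$. By convexity, $\exp(x)\le1+\frac65x$ on $[0,\frac13]$. Hence
$$\mathbb E\exp\bigl(-\theta(u-d)\bigr)\le\exp(-\theta u)\Bigl(1+\frac{6\theta u}{e(L)}\Bigr)\le\exp\Bigl(-\theta\Bigl(1-\frac6{e(L)}\Bigr)u\Bigr).$$
The right side is the old term for $t$. Summing over $t$ shows that some choice of the two pairs does not increase $\Phi$. Fix such a choice and continue.

When all subgroups have been treated, $\Phi<1$ gives (M2). Each mark on $L$ was available when it was chosen, and all nonzero proper subgroups of $L$ had been treated by then. This gives (M1). ∎

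**Proof of Theorem 1.** Every nontrivial Sylow subgroup has a marking, by §3 in case 1 and by Proposition 5 in case 2. Apply Proposition 3. ∎

The tower in [M] arises because the number of candidates at each stage is estimated from the number of clean extensions left by the previous stage, so the losses compound. Our estimate $\frac45e(L)$ needs only that a clean extension exists. Lemma 4 shows that this weaker estimate is enough.

## 5. Complements

Nothing in this section is needed for Theorem 1.

### MacBrough's general criterion

The general realization criterion [M, Theorem 2.12] also follows directly from Lemma 2. Its first datum is a *sub-inductor* $J$. This assigns to each $K\le H$ and $\chi\in\widehat K$ a nonempty set $J_K^H(\chi)$ of extensions of $\chi$ to $H$. Its axioms include
$$J_K^H(-\chi)=-J_K^H(\chi),\qquad0\in J_K^H(0),\qquad J_K^G(\chi)|_C\subseteq J_{K\cap C}^C(\chi|_{K\cap C}).$$
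Let $\operatorname{Res}_J(C)$ be the union of all the sets $J_K^C(\chi)$ with $K<C$.

The second datum is a family of sets $D(H)\subseteq\widehat H$, closed under negation and restriction. The criterion says that a saturated transfer system is realizable if, for each cofibrant $C$ and each $K<C$, some character of $C$ outside $D(C)\cup\operatorname{Res}_J(C)$ restricts into $D(K)$.

To prove it, take $B(0)=\varnothing$ and
$$B(C)=\widehat C\setminus\bigl(D(C)\cup\operatorname{Res}_J(C)\bigr)\qquad(C\ne0).$$
These sets are closed under negation and omit $0$. Any $\psi\in J_K^G(\chi)$ satisfies (a), because $\psi|_C\in\operatorname{Res}_J(C)$ when $C\not\le K$. Members of $D(K)$ are allowed, so the hypothesis gives (b).

### MacBrough's question

Question 1.4 of [M] is phrased in terms of *tight pairs*. It asks whether the least bound on $p$ that guarantees a tight pair for every rank two abelian $p$-group of order at most $p^n$ is elementary recursive in $n$.

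Proposition 3.8 of [M] produces a tight pair from disjoint, nonempty, negation-closed sets $A(L),T(L)\subseteq\widehat L\setminus\{0\}$, for $L\ne0$, under two conditions:

* no proper restriction of a member of $A\cup T$ lies in $T$;
* clean extensions always exist when $A\cup T$ is the set of marks.

For $A(L)=\{\pm\alpha_L\}$ and $T(L)=\{\pm\tau_L\}$, these follow from (M1) and (M2). So, by Proposition 5, the least bound is at most $\lceil10^6n\log(n+1)\rceil$. The answer is yes.

### Rank at least three

For completeness, here is a condensed form of MacBrough's second moment argument [M, §4.1] that the rank hypothesis is necessary.

If $G$ has rank at least three, it contains $V\cong(\mathbb Z/p)^3$ for some prime $p$. Fix $W<V$ of index $p$. Declare $K\to H$ when $K=H$ or $K\le H\le W$. This is a saturated transfer system. Suppose that $S$ realizes it.

Since $0\to W$, (1) gives $\chi_1,\dots,\chi_{p^2}\in S$ with distinct restrictions to $W$. Choose $v$ uniformly from a fixed coset of $W$ in $V$ other than $W$. Let $c(v)$ count the ordered pairs $(i,j)$ with $\chi_i(v)=\chi_j(v)$. For $i\ne j$ this equality has probability $1/p$, so
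$$\mathbb E\,c(v)=p^2+\frac{p^4-p^2}p<p^3+p^2.$$

But $0\not\to\langle v\rangle$, so by (1) the $\chi_i(v)$ take at most $p-1$ values. Cauchy–Schwarz then gives $c(v)\ge p^4/(p-1)>p^3+p^2$ for every such $v$, a contradiction.
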